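\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ind}{\mathbf{1}}

\title{A sharp condition for bias attenuation by sparsely and noisily measured time-varying confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longitudinal studies rarely record their confounders in full. Disease severity is assessed only at occasional visits, each assessment is noisy, and the analyst often keeps only the most recent ones. Each of these losses can invalidate the g-formula. It has not been known when adjusting for such a record improves on no adjustment, or when a better record gives a better answer. We resolve both questions for sustained treatment strategies under monotone confounding. When the confounder process is totally positive, as is every scalar diffusion with a continuous transition density, the g-formula computed by sequential regression lies between the unadjusted estimate and the truth. It moves toward the truth with each added visit, each added lag and each less noisy measurement. Treatment may affect later confounders in either direction, and the outcome may be survival. The conditions are sharp in two senses: the ordering can fail for every positive, stochastically monotone transition matrix that is not totally positive, and for every strategy that switches treatment. Finally, conventional inverse probability weights built from the latest measurement carry no such guarantee, and can turn a negligible bias into a nearly maximal one.
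\end{abstract}

\section{Introduction}
When treatment is given over time, the variables that confound later doses are often affected by earlier ones. The g-formula \citep{Robins1986} and inverse probability weighting \citep{RHB2000} remove this confounding if the whole confounder history is recorded without error. That is seldom the case. A patient's condition evolves between visits, and tests reflect it imperfectly. Analysts nevertheless adjust for what they have, in the hope that this removes part of the bias and that a denser record would remove more.

For a treatment given once, this hope has been examined closely. The claim goes back to \citet{Greenland1980}. \citet{OV2012,OV2013} prove it under monotonicity for binary confounders and for certain ordinal and coarsened ones. \citet{ZL2024} cover scalar confounders with arbitrary support, under likelihood ratio or regression dependence between the confounder and its measurement.

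Much less is known for time-varying treatments. \citet[Section 6]{Robins2008} warns that measurement error in a confounding history can produce bias in any direction, and discusses the choice of time between measurements. \citet{Kyle2016} study mismeasured time-varying covariates by simulation. \citet{Ferreira2020} and \citet{SunCrawford2023} examine the bias caused by a coarse timeline. A recent study of epidemic interventions gives conditions for the direction of the bias when time-varying confounding is ignored \citep{Epidemic2025}. To our knowledge, no general result places a partially adjusted longitudinal estimate between the unadjusted one and the truth, or ranks two imperfect records.

In this paper, we prove one ordering that covers noise, missed visits and truncated histories together, for any number of periods (Theorem~\ref{thm:main}). We then show that its dependence condition is necessary (Theorem~\ref{thm:necessary}), that it holds only for sustained strategies, and that it does not extend to the usual weights.

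\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85,v/.style={draw,circle,inner sep=1pt,minimum size=0.8cm}]
\node[v] (U1) at (0,1.7) {$U_1$};
\node[v] (U2) at (3.5,1.7) {$U_2$};
\node[v] (Y) at (7,1.7) {$Y$};
\node[v] (C1) at (0,3.3) {$C_1$};
\node[v] (C2) at (3.5,3.3) {$C_2$};
\node[v] (A1) at (1.75,0) {$A_1$};
\node[v] (A2) at (5.25,0) {$A_2$};
\foreach \p/\q in {U1/U2,U2/Y,U1/C1,U2/C2,U1/A1,U2/A2,A1/U2,A1/A2,A2/Y}
  \draw[->] (\p)--(\q);
\end{tikzpicture}
\caption{Two periods of the leading example, with confounders $U_t$, measurements $C_t$, treatments $A_t$ and outcome $Y$. Arrows from $U_1$ and $A_1$ into $Y$ are also allowed.}
\label{fig:dag}
\end{figure}

\section{Background and Notation}
There are $T$ periods. In period $t$, a living subject has a real covariate vector $X_t$, receives a treatment $A_t\in\{0,1\}$, and then survives ($D_t=1$) or dies ($D_t=0$). A bounded outcome $Y\geq0$ is recorded at the end, with $Y=0$ for those who died. We absorb death in the last period into $Y$ and put $D_T=1$. For a survival analysis, $Y$ indicates being alive at the end. Without deaths, every $D_t$ equals one.

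The vector $X_t$ contains the true confounders and all measurements that could be taken of them, whether or not the analyst sees them. In Figure~\ref{fig:dag}, $X_t=(U_t,C_t)$. We write $H_t=(X_1,\dots,X_t)$. Everything may be read conditionally on accurately measured baseline covariates.

Fix $a\in\{0,1\}$, and let $Y(a)$ be the potential outcome under treatment $a$ in every period. Let $R_0$ be the sure event, and define
\[
B_t=R_{t-1}\cap\{A_t=a\},\qquad R_t=B_t\cap\{D_t=1\}.
\]
Thus $R_t$ is the event of being alive and having followed the strategy through period $t$. Suppressing dependence on $a$, put
\[
\pi_t=P(A_t=a\mid H_t,R_{t-1}),\quad s_t=P(D_t=1\mid H_t,B_t),\quad m=E(Y\mid H_T,R_T).
\]

An \emph{adjustment scheme} is a sequence $S=(S_1,\dots,S_T)$, where $S_t$ is any subvector of $H_t$. The sequential regression form of the g-formula \citep{BangRobins2005}, applied with this scheme, is
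\begin{equation}\label{eq:Q}
Q^S_{T+1}=Y,\qquad Q^S_t=E(D_tQ^S_{t+1}\mid S_t,B_t),\qquad \mu_a(S)=E(Q^S_1).
\end{equation}
Here $Q^S_t$ is a function of $S_t$, which is evaluated for all subjects in $R_{t-1}$, and the product is zero when $D_t=0$. We study the population quantity $\mu_a(S)$, so bias means $\mu_a(S)-E\{Y(a)\}$.

The empty scheme $\emptyset$ gives the unadjusted estimate. This is the mean outcome among adherers when nobody dies. For a survival outcome, it is the Kaplan--Meier estimate that censors subjects when they leave the strategy. The full scheme is $H=(H_1,\dots,H_T)$. We call $S$ \emph{cumulative} if $S_1\subseteq\dots\subseteq S_T$, in which case $\mu_a(S)$ is the usual g-formula for the recorded history. A scheme that keeps only the latest measurements is not cumulative. We write $S\subseteq S'$ if $S_t\subseteq S'_t$ for every $t$.

\section{Monotonicity of the regressions and weights}
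\subsection{Assumptions}
We begin with conditions under which the full history would identify the causal mean. All assumptions are made for $a=0$ and for $a=1$.

\begin{assumption}[Causal assumptions]\label{as:causal}
(i) $Y=Y(a)$ for subjects who take treatment $a$ until death or the end of the study. (ii) $P(R_T)>0$, and $\pi_t\geq\epsilon$ for all $t$ and some $\epsilon>0$. (iii) $Y(a)$ is independent of $A_t$ given $H_t$ and $R_{t-1}$.
\end{assumption}

Backward induction gives $Q^H_t=E\{Y(a)\mid H_t,R_{t-1}\}$, and hence $\mu_a(H)=E\{Y(a)\}$ \citep{Robins1986}. Next we require that confounding act in one direction throughout. Vectors are ordered coordinatewise.

\begin{assumption}[Monotonicity]\label{as:mono}
(i) The functions $m,s_1,\dots,s_T$ are non-decreasing. (ii) For every $t$, $P(A_t=1\mid H_t=h,R_{t-1})$ is non-decreasing in $h$.
\end{assumption}

\begin{remark}
As written, subjects with better prognoses are more likely to be treated. If the probabilities in (ii) are all non-increasing instead, as with confounding by indication, the same proofs give our orderings in reverse. Bias is attenuated in both cases.
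\end{remark}

Our last assumption concerns dependence within the history. Let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{defn}[\citealp{KarlinRinott1980}]
A non-negative function $f$ on a product of subsets of $\mathbb R$ is multivariate totally positive of order two (MTP$_2$) if $f(x)f(y)\leq f(x\vee y)f(x\wedge y)$ for all $x,y$. A function of two variables with this property is called TP$_2$. A distribution is MTP$_2$ if it has such a density with respect to a product of $\sigma$-finite measures.
\end{defn}

\begin{assumption}[Total positivity]\label{as:tp}
For every $t$, the distributions of $H_t$ given $R_{t-1}$ and of $H_t$ given $B_t$ are MTP$_2$.
\end{assumption}

Section~\ref{sec:examine} derives this from simple conditions on how the confounder evolves and is measured. None of the assumptions compares the confounder process under $a=1$ with that under $a=0$. The direction of the feedback from treatment to later confounders is therefore unrestricted.

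\subsection{Consequences for an arbitrary scheme}
We use two standard properties of MTP$_2$ distributions. The second is a conditional form of the inequality of \citet{FKG1971}.

\begin{lemma}[\citealp{KarlinRinott1980}]\label{lem:mtp}
Let $Z$ have an MTP$_2$ distribution, let $Z_0$ be a possibly empty subvector, and let $g,h$ be bounded and non-decreasing. Then (i) $E\{g(Z)\mid Z_0\}$ has a non-decreasing version, and (ii) $\cov\{g(Z),h(Z)\mid Z_0\}\geq0$ almost surely.
\end{lemma}

We attach two more sequences to a scheme $S$. The first is
\[
G^S_t=E(D_tQ^S_{t+1}\mid H_t,B_t),\qquad\text{so that}\qquad Q^S_t=E(G^S_t\mid S_t,B_t).
\]
The second is a sequence of weights, computed forward in time:
\begin{equation}\label{eq:omega}
\omega^S_0=1,\qquad \omega^S_t=\frac{E(\omega^S_{t-1}\mid S_t,R_{t-1})}{E(\pi_t\mid S_t,R_{t-1})}.
\end{equation}
Each $\omega^S_t$ is a function of $S_t$ with values in $[1,\epsilon^{-t}]$. For a cumulative scheme, the numerator is just $\omega^S_{t-1}$, and these are the ordinary inverse probability weights. The general recursion is that of marginalized importance sampling \citep{Xie2019,KallusUehara2020}, although we do not assume that $S_t$ is a Markov state.

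\begin{lemma}\label{lem:mono}
Under Assumptions \ref{as:causal}--\ref{as:tp}, for every scheme $S$ and every $t\leq T$, the functions $G^S_t$ and $Q^S_t$ are non-negative and non-decreasing. The weight $\omega^S_t$ is non-increasing when $a=1$ and non-decreasing when $a=0$.
\end{lemma}

\section{Main Result}
The next lemma expresses the difference between two schemes through the regressions of the poorer one and the weights of the richer one. It is proved by a telescoping argument of the kind used for doubly robust estimators \citep{BangRobins2005,KallusUehara2020}, and needs no monotonicity.

\begin{lemma}\label{lem:identity}
Under Assumption \ref{as:causal}(ii), every scheme satisfies $\mu_a(S)=E(\ind_{R_T}\omega^S_TY)$. If $S\subseteq S'$, then
\begin{equation}\label{eq:identity}
\mu_a(S)-\mu_a(S')=-\sum_{t=1}^T E\left\{\ind_{B_t}\cov\big(\omega^{S'}_t,G^S_t\mid S_t,B_t\big)\right\}.
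\end{equation}
\end{lemma}

Lemmas \ref{lem:mtp} and \ref{lem:mono} determine the sign of each term in this sum.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:causal}--\ref{as:tp}, any two schemes $S\subseteq S'$ satisfy
\begin{align*}
\mu_1(\emptyset)&\geq\mu_1(S)\geq\mu_1(S')\geq E\{Y(1)\},\\
\mu_0(\emptyset)&\leq\mu_0(S)\leq\mu_0(S')\leq E\{Y(0)\}.
\end{align*}
Consequently, let $\psi$ be non-decreasing in its first argument and non-increasing in its second, and put $\tau(S)=\psi\{\mu_1(S),\mu_0(S)\}$. Then
\[
\tau(\emptyset)\geq\tau(S)\geq\tau(S')\geq\psi[E\{Y(1)\},E\{Y(0)\}].
\]
\end{theorem}

\begin{proof}
Let $a=1$. By Lemma~\ref{lem:mono}, $-\omega^{S'}_t$ and $G^S_t$ are bounded non-decreasing functions of $H_t$. The distribution of $H_t$ given $B_t$ is MTP$_2$, so each covariance in \eqref{eq:identity} is non-positive by Lemma~\ref{lem:mtp}(ii). Hence $\mu_1(S)\geq\mu_1(S')$. Applying this also to $\emptyset\subseteq S$ and $S'\subseteq H$ gives the first chain. For $a=0$, the weights are non-decreasing and the covariances are non-negative, which gives the second. The statement about $\tau$ follows from the two chains.
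\end{proof}

Adding a visit, a marker or a lag enlarges the scheme, so none of these can increase the bias. The theorem also compares two instruments of different accuracy.

\begin{corollary}\label{cor:noise}
Suppose Assumptions \ref{as:causal}--\ref{as:tp} hold. Let $C$ and $\tilde C$ be coordinates of $X_j$ such that, given $C$ and $R_{j-1}$, $\tilde C$ is independent of all the other variables. If a scheme uses $\tilde C$, then replacing it by $C$ throughout does not increase the absolute bias.
\end{corollary}

\begin{remark}
Three points are worth noting. First, $\psi$ may be a difference, a ratio or an odds ratio. Second, the proof uses only that each $\pi_t$ is monotone in the same direction. It therefore also applies when $A_t=a$ means remaining under follow-up. In that case it orders the corrections for dependent censoring \citep{RobinsFinkelstein2000} obtained from cumulative histories of imperfect markers. Third, the assumptions can be refuted by data, since Lemma~\ref{lem:mono} and the ordering of any two recorded schemes $S\subseteq S'$ concern observable quantities.
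\end{remark}

\section{Examining Assumptions \ref{as:mono} and \ref{as:tp}}\label{sec:examine}
Assumption~\ref{as:tp} refers to subjects selected by their past treatments, which makes it hard to assess directly. The following proposition replaces it with conditions on individual mechanisms.

\begin{proposition}[Chains and trees]\label{prop:tree}
List the coordinates of $X_1,X_2,\dots$ in order. Suppose that each coordinate of $X_t$, given $R_{t-1}$ and all earlier coordinates, has a density that depends on at most one earlier coordinate and is TP$_2$ in that pair. Suppose also that each $\pi_t$ and $s_t$ is a product of non-negative functions of single coordinates. Then Assumption~\ref{as:tp} holds.
\end{proposition}

In Figure~\ref{fig:dag}, treatment and survival depend on the covariates only through $U_t$. It is then enough that the transition densities of $U_t$ and the measurement densities be TP$_2$. They may vary with $t$ and with $a$.

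\begin{example}[Diffusions and disease stages]
Transition probabilities of birth and death processes are TP$_2$, and so are continuous transition densities of one-dimensional diffusions \citep{KarlinMcGregor1959}. The confounder may thus be any such process sampled at the decision times, with different dynamics on and off treatment.
\end{example}

\begin{example}[Nonlinear autoregression]
Let $U_t=g_{t,a}(U_{t-1})+e_t$, where $g_{t,a}$ is non-decreasing and the independent error has a log-concave density $f$. Log-concavity makes $f(v-u)$ TP$_2$ in $(u,v)$, and hence $f\{v-g_{t,a}(u)\}$ is TP$_2$.
\end{example}

\begin{example}[Binary states and fixed frailties]
A binary chain is TP$_2$ when state $1$ is at least as likely to follow state $1$ as to follow state $0$. A time-constant confounder with any distribution is covered by placing it in $X_1$, with conditionally independent measurements of it in later periods.
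\end{example}

\begin{example}[Measurements]
The measurement density is TP$_2$ for additive log-concave noise, for rounding or grouping into ordered categories, and for a binary test whose chance of a positive result is non-decreasing in $U_t$. Corollary~\ref{cor:noise} then shows, for instance, that the absolute bias is non-decreasing in the variance of Gaussian measurement error at each visit.
\end{example}

A weaker and more familiar condition is that the confounder process be \emph{stochastically monotone}, meaning that $P(U_{t+1}\geq v\mid U_t=u,R_t)$ is non-decreasing in $u$. For cumulative schemes, this already determines the sign of the bias. The measurements may then be arbitrary and may themselves influence treatment.

\begin{proposition}[Sign of the bias]\label{prop:sign}
Suppose Assumption~\ref{as:causal} holds and $S$ is cumulative. Let $U_t$ be a scalar coordinate of $X_t$, and suppose that:
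\begin{enumerate}
\item[(i)] the distribution of $U_{t+1}$ given $H_t$ and $R_t$ depends only on $U_t$ and is stochastically monotone;
\item[(ii)] $s_t$ is a non-decreasing function of $U_t$, and $m$ is a non-decreasing function of $U_T$;
\item[(iii)] $P(A_t=1\mid H_t,R_{t-1})$ depends only on $(U_t,S_t)$ and is non-decreasing in $U_t$.
\end{enumerate}
Then $\mu_1(S)\geq E\{Y(1)\}$ and $\mu_0(S)\leq E\{Y(0)\}$.
\end{proposition}

Stochastic monotonicity does not, however, ensure that an extra visit helps.

\begin{example}[A harmful visit]
Let $U_1$ and $A_1$ be independent fair coins. Given $U_1=0$, let $U_2$ be uniform on $\{0,2\}$. Given $U_1=1$, let it be uniform on $\{1,2\}$. Let $P(A_2=1\mid U_2)$ equal $1/4$ at $U_2=0$ and $3/4$ otherwise, and let $Y=\ind\{U_2=2\}$. Then $E\{Y(1)\}=1/2$, and the unadjusted estimate is $3/5$. Adjusting for the exact value of $U_1$ in both periods gives $(3/4+1/2)/2=5/8$, which is further from the truth.
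\end{example}

This failure can occur whenever total positivity is absent. Let $K$ be a transition matrix between finite ordered sets. By a \emph{$K$-model} we mean a two-period model without deaths of the following form. The variable $X_1=U_1$ has an arbitrary distribution, and $A_1$ is an independent fair coin. Next, $X_2=(U_2,C)$, where $U_2$ is drawn from $K(U_1,\cdot)$ and $C$ is a non-decreasing function of $U_2$. Finally, the probability that $A_2=1$, which lies in $(0,1)$, and the outcome $Y=Y(0)=Y(1)$ are non-decreasing functions of $U_2$.

\begin{theorem}\label{thm:necessary}
Let $K$ be stochastically monotone with positive entries. Consider the schemes $S=(\emptyset,C)$ and $S'=(U_1,(U_1,C))$, which differ by one error-free visit. The inequality
\[
|\mu_a(S')-E\{Y(a)\}|\leq|\mu_a(S)-E\{Y(a)\}|
\]
holds for $a=0,1$ in every $K$-model if and only if $K$ is TP$_2$.
\end{theorem}

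The restriction to sustained strategies cannot be dropped either. For a treatment sequence $(a_1,\dots,a_T)$, define all quantities as before with $B_t=R_{t-1}\cap\{A_t=a_t\}$.

\begin{proposition}[Switching strategies]\label{prop:switch}
For every non-constant sequence $(a_1,\dots,a_T)$, there is a model satisfying Assumptions \ref{as:causal}--\ref{as:tp} in which the unadjusted estimate is unbiased and some cumulative scheme is biased.
\end{proposition}

\section{A comparison with earlier results and practice}
\subsection{A single period}
Take $T=1$ and $X_1=(U,C)$, with $C$ a nondifferential measurement. For the scheme that adjusts for $C$, Theorem~\ref{thm:main} recovers the likelihood ratio case of \citet[Theorem 1]{ZL2024} for bounded outcomes. Those authors show that likelihood ratio dependence survives conditioning on treatment, and combine this with a covariance inequality, as used by \citet{VanderWeele2008} to sign confounding bias. Propositions \ref{prop:tree} and \ref{prop:sign} are sequential counterparts of these two steps.

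One cannot simply apply the single-period result $T$ times. Each adjustment reweights the population by a function of several measurements, and the reweighted distribution need not be MTP$_2$. Identity \eqref{eq:identity} avoids this problem because all its covariances are taken among the unweighted adherers.

\subsection{Coarse timelines}
\citet{Ferreira2020} and \citet{SunCrawford2023} show that the choice of time scale can itself cause bias. Theorem~\ref{thm:main} orders the part of this bias that comes from measuring confounders infrequently. Refining a visit schedule never increases it, even when the new visits are noisier than the old ones. The comparison presumes that treatment and survival are known in every period, so that all schedules target the same strategy.

\subsection{Weights built from recent measurements}
Suppose there are no deaths. The conventional weighted estimate is
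\[
\mu^{\mathrm w}_a(S)=\frac{E(WY\mid R_T)}{E(W\mid R_T)},\qquad W=\prod_{t=1}^T\frac1{P(A_t=a\mid S_t,R_{t-1})}.
\]
For cumulative schemes it equals $\mu_a(S)$, by Lemma~\ref{lem:identity} applied to $Y$ and to the constant outcome $1$. In applications, though, the treatment model often includes only the latest measurements. The two methods can then behave very differently.

\begin{proposition}\label{prop:ipw}
(i) Under Assumptions \ref{as:causal}--\ref{as:tp}, every scheme satisfies $\mu^{\mathrm w}_1(S)\leq\mu_1(\emptyset)$ and $\mu^{\mathrm w}_0(S)\geq\mu_0(\emptyset)$.

(ii) For each $\eta\in(0,1/10)$, there is a two-period model with binary $Y$ that satisfies these assumptions and in which the scheme $S$ using the latest measurement has
\[
E\{Y(1)\}=\mu_1(S)=1-\eta\leq\mu_1(\emptyset)\leq1,\qquad\text{but}\qquad\mu^{\mathrm w}_1(S)\leq9\eta.
\]
\end{proposition}

Conventional weighting thus moves the estimate in the correct direction, but can overshoot by almost the entire range of the outcome. The weights \eqref{eq:omega} restore the guarantee. They require one extra regression in each period, of the previous weight on the current adjustment variables.

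\section{Discussion}
For sustained strategies under monotone, totally positive confounding, sequential regression on an incomplete record never overcorrects, and enlarging the record never increases its bias. The estimate based on the richest record is therefore a one-sided bound on the effect, and the tightest among the schemes available.

The main limitation is Assumption~\ref{as:tp}. It can fail when treatment depends on a weighted sum of several covariates, because selection on treatment may then make those covariates negatively dependent. Proposition~\ref{prop:sign} still gives the sign of the bias in such a model if its conditions hold, which requires that all but one of these covariates be recorded. It would be useful to quantify how far the ordering can fail in these models, and to treat visit times that depend on the patient's condition.

\newpage
\appendix

\section{Proofs of results from Section 3}
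\subsection{Proof of Lemma \ref{lem:mtp}}
We include the derivation because our densities may vanish. The four functions theorem \citep[Theorem 2.1]{KarlinRinott1980} concerns non-negative measurable functions on a product of subsets of $\mathbb R$ with a $\sigma$-finite product measure. It states that if $f_1(y)f_2(y')\leq f_3(y\vee y')f_4(y\wedge y')$ for all $y,y'$, then $\int f_1\int f_2\leq\int f_3\int f_4$.

Add constants so that $g,h\geq0$. Write the density of $Z$ as $f(x,y)$, where $x$ is the value of $Z_0$. The set $L=\{x:0<\int f(x,y)\,dy<\infty\}$ has probability one. For $x\leq x'$ in $L$, the functions
\[
f_1=(gf)(x,\cdot),\quad f_2=f(x',\cdot),\quad f_3=(gf)(x',\cdot),\quad f_4=f(x,\cdot)
\]
satisfy the hypothesis of the theorem. Hence $\bar g(x)=\int(gf)(x,y)\,dy/\int f(x,y)\,dy$ is non-decreasing on $L$. For fixed $x\in L$, the functions $gf$, $hf$, $ghf$ and $f$ also satisfy the hypothesis, which gives (ii).

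To finish (i), shrink $L$ by a null set so that $L$ and the restriction of $\bar g$ to it are Borel. Extend $\bar g$ by $x\mapsto\sup\{\bar g(x'):x'\in L,\ x'\leq x\}$, using $\inf g$ when this set is empty. The extension is non-decreasing and universally measurable, and it obeys the same bounds as $g$. We use such versions throughout. \qed

\subsection{Proof of Lemma \ref{lem:mono}}
We treat the regressions by backward induction. The function $G^S_T=m$ is non-negative and non-decreasing. Suppose $G^S_t$ has these properties. Then so does $Q^S_t=E(G^S_t\mid S_t,B_t)$, by Lemma~\ref{lem:mtp}(i) for $H_t$ given $B_t$. For $t>1$,
\[
G^S_{t-1}=s_{t-1}\,E(Q^S_t\mid H_{t-1},R_{t-1}).
\]
The first factor is non-decreasing by Assumption~\ref{as:mono}(i). The second is non-decreasing by Lemma~\ref{lem:mtp}(i) for $H_t$ given $R_{t-1}$. Both are non-negative, so the induction continues.

We treat the weights by forward induction, starting from $\omega^S_0=1$. Let $a=1$, so that $\pi_t$ is non-decreasing, and suppose $\omega^S_{t-1}$ is non-increasing. Apply Lemma~\ref{lem:mtp}(i) to $-\omega^S_{t-1}$ and to $\pi_t$, for $H_t$ given $R_{t-1}$. It shows that the numerator of \eqref{eq:omega} is non-increasing and the denominator is non-decreasing. Both are positive, so $\omega^S_t$ is non-increasing. When $a=0$, $\pi_t$ is non-increasing and both directions are reversed. \qed

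\section{Proofs of results from Section 4}
\subsection{Proof of Lemma \ref{lem:identity}}
Let $S\subseteq S'$, and abbreviate $\omega_t=\omega^{S'}_t$, $Q_t=Q^S_t$ and $G_t=G^S_t$. For a bounded function $\phi$ of $S'_t$, conditioning on $S'_t$ within $R_{t-1}$ and using \eqref{eq:omega} gives
\begin{equation}\label{eq:balance}
E(\ind_{B_t}\omega_t\phi)=E\{\ind_{R_{t-1}}E(\pi_t\mid S'_t,R_{t-1})\,\omega_t\phi\}=E(\ind_{R_{t-1}}\omega_{t-1}\phi).
\end{equation}
For $t=1,\dots,T+1$, define $b_t=E(\ind_{R_{t-1}}\omega_{t-1}Q_t)$. Then $b_1=\mu_a(S)$ and $b_{T+1}=E(\ind_{R_T}\omega_TY)$.

Let $t\leq T$. Since $S_t\subseteq S'_t$, we may take $\phi=Q_t$ in \eqref{eq:balance}, which gives
\[
b_t=E\{\ind_{B_t}\omega_t\,E(G_t\mid S_t,B_t)\}.
\]
Since $\ind_{R_t}=\ind_{B_t}D_t$ and $\omega_t$ is a function of $H_t$, we also have
\[
b_{t+1}=E(\ind_{B_t}\omega_tD_tQ_{t+1})=E(\ind_{B_t}\omega_tG_t).
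\]
Subtracting and conditioning on $S_t$ within $B_t$ yields $b_t-b_{t+1}=-E\{\ind_{B_t}\cov(\omega_t,G_t\mid S_t,B_t)\}$. Summing over $t$,
\begin{equation}\label{eq:sum}
\mu_a(S)-E(\ind_{R_T}\omega^{S'}_TY)=-\sum_{t=1}^TE\{\ind_{B_t}\cov(\omega^{S'}_t,G^S_t\mid S_t,B_t)\}.
\end{equation}
When the two schemes coincide, each weight is a function of $S_t$ and every covariance vanishes. This proves the first claim. Applying that claim to $S'$ in \eqref{eq:sum} gives \eqref{eq:identity}. \qed

\subsection{Proof of Corollary \ref{cor:noise}}
Let $S$ be the original scheme and $S^*$ the scheme after replacement. Put $S'_t=S_t\cup S^*_t$. Then $S'_t$ differs from $S^*_t$ at most by $\tilde C$, and only when $C$ belongs to $S^*_t$.

Suppose $Q^{S'}_{t+1}=Q^{S^*}_{t+1}$, as is true for $t=T$. This variable does not involve $\tilde C$. By the assumed conditional independence, adding $\tilde C$ to a conditioning set that contains $C$ leaves the regression in \eqref{eq:Q} unchanged. Thus $Q^{S'}_t=Q^{S^*}_t$, and by induction $\mu_a(S')=\mu_a(S^*)$. The result follows from Theorem~\ref{thm:main} for $S\subseteq S'$. \qed

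\section{Proofs of results from Section 5}
\subsection{Proof of Proposition \ref{prop:tree}}
The density of $H_t$ given $R_{t-1}$ is proportional to the product of the conditional densities of its coordinates, multiplied by $\prod_{j<t}\pi_js_j$. The density given $B_t$ has the additional factor $\pi_t$. Each is therefore a product of TP$_2$ functions of two coordinates and non-negative functions of one coordinate. Every such factor satisfies the MTP$_2$ inequality as a function of $H_t$, with equality in the one-coordinate case. Multiplying these inequalities proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:sign}}
Put $V_t=Q^H_t$. By (i), (ii) and backward induction, $V_t$ is a non-negative, non-decreasing function of $U_t$ for $t\leq T$. Write $\omega_t=\omega^S_t$ and $\bar\pi_t=E(\pi_t\mid S_t,R_{t-1})$. Because $S$ is cumulative, $\omega_{t-1}=\omega_t\bar\pi_t$.

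Let $c_t=E(\ind_{R_{t-1}}\omega_{t-1}V_t)$. Then $c_1=E\{Y(a)\}$, and $c_{T+1}=\mu_a(S)$ by Lemma~\ref{lem:identity}. For $t\leq T$,
\[
c_{t+1}=E(\ind_{B_t}\omega_tD_tV_{t+1})=E(\ind_{B_t}\omega_tV_t)=E(\ind_{R_{t-1}}\omega_t\pi_tV_t).
\]
Consequently,
\[
c_{t+1}-c_t=E\{\ind_{R_{t-1}}\omega_t\cov(\pi_t,V_t\mid S_t,R_{t-1})\}.
\]
Given $S_t$, both $\pi_t$ and $V_t$ are monotone functions of the scalar $U_t$. They move in the same direction for $a=1$ and in opposite directions for $a=0$. By Chebyshev's covariance inequality, $c_t$ is non-decreasing in $t$ in the first case and non-increasing in the second. \qed

\subsection{Proof of Theorem \ref{thm:necessary}}
Every $K$-model satisfies Assumptions \ref{as:causal} and \ref{as:mono}. If $K$ is TP$_2$, Proposition~\ref{prop:tree} gives Assumption~\ref{as:tp}, since the indicator of the graph of a non-decreasing function is TP$_2$. The inequality then follows from Theorem~\ref{thm:main}.

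Now suppose $K$ is not TP$_2$. Both schemes are cumulative, so by Proposition~\ref{prop:sign} both biases are non-negative for $a=1$ and non-positive for $a=0$. It suffices to construct a $K$-model in which $\mu_1(S)<\mu_1(S')$ or $\mu_0(S)>\mu_0(S')$.

Label the values of $U_2$ by consecutive integers. There are rows $p=K(u,\cdot)$ and $q=K(u',\cdot)$, with $u<u'$, for which $r_v=q_v/p_v$ is not non-decreasing in $v$. Nor is it non-increasing. Otherwise $q$ would be stochastically smaller than $p$, and stochastic monotonicity would force $p=q$. The sequence $r$ therefore has an interior peak or trough, possibly flat. The remaining argument does not use the order of $u$ and $u'$. Exchanging $p$ and $q$ if necessary, we may thus find $i$ and $k\geq i+2$ with
\begin{equation}\label{eq:peak}
r_i<r_{i+1}=\dots=r_{k-1}>r_k.
\end{equation}

Let $I=\{i,\dots,k\}$. Let $U_1$ be uniform on the two states with rows $p$ and $q$. Let $C=i$ when $U_2\in I$, and $C=U_2$ otherwise. Write $\pi(v)=P(A_2=a\mid U_2=v)$ and $Y=y(U_2)$. Define
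\[
\lambda_p=\frac{p(I)}{p(I)+q(I)},\qquad
\bar\pi_p=\frac{\sum_{v\in I}p_v\pi(v)}{p(I)},\qquad
\bar y_p=\frac{\sum_{v\in I}p_v\pi(v)y(v)}{\sum_{v\in I}p_v\pi(v)},
\]
and define $\lambda_q,\bar\pi_q,\bar y_q$ in the same way.

Since $A_1$ is an independent coin, each estimate is the population mean of its second-period regression. The two regressions agree outside $I$. On $I$, the regression for $S'$ has mean $\lambda_p\bar y_p+\lambda_q\bar y_q$. The regression for $S$ is the average of $\bar y_p$ and $\bar y_q$ with weights proportional to $\lambda_p\bar\pi_p$ and $\lambda_q\bar\pi_q$. Hence
\begin{equation}\label{eq:two}
\mu_a(S)-\mu_a(S')=P(U_2\in I)\,\frac{\lambda_p\lambda_q(\bar\pi_q-\bar\pi_p)(\bar y_q-\bar y_p)}{\lambda_p\bar\pi_p+\lambda_q\bar\pi_q}.
\end{equation}
The ratio $q(I)/p(I)$ is an average of $r$ over $I$ with positive weights. By \eqref{eq:peak}, it exceeds at least one of $r_i$ and $r_k$.

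\emph{Case 1: $r_i<q(I)/p(I)$.} Take $a=1$ and $y(v)=\ind\{v\geq k\}$. Let $\pi(v)=\eta$ for $v\leq i$ and $\pi(v)=1/2$ for $v>i$, where $0<\eta<1/2$. Since $q_i/q(I)<p_i/p(I)$, we have $\bar\pi_q>\bar\pi_p$. As $\eta\to0$,
\[
\bar y_q-\bar y_p\longrightarrow\frac{q_k}{q_{i+1}+\dots+q_k}-\frac{p_k}{p_{i+1}+\dots+p_k},
\]
which is negative by \eqref{eq:peak}. For small $\eta$, \eqref{eq:two} gives $\mu_1(S)<\mu_1(S')$.

\emph{Case 2: $r_k<q(I)/p(I)$.} Take $a=0$ and $y(v)=\ind\{v>i\}$. Let $\pi(v)=1/2$ for $v<k$ and $\pi(v)=\eta$ for $v\geq k$, so that the probability of treatment is again non-decreasing. Since $q_k/q(I)<p_k/p(I)$, we have $\bar\pi_q>\bar\pi_p$. As $\eta\to0$,
\[
\bar y_q-\bar y_p\longrightarrow\frac{p_i}{p_i+\dots+p_{k-1}}-\frac{q_i}{q_i+\dots+q_{k-1}},
\]
which is positive by \eqref{eq:peak}. For small $\eta$, \eqref{eq:two} gives $\mu_0(S)>\mu_0(S')$. \qed

\subsection{Proof of Proposition \ref{prop:switch}}
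Choose $j,k$ with $a_j=1$ and $a_k=0$. Let nobody die, and let each $X_t=U_t$ be a fair coin independent of the past. Let $A_t=1$ with probability $(1+2U_t)/4$, and let $Y=U_j+U_k$ whatever the treatments. The assumptions hold, the third by Proposition~\ref{prop:tree}, and the causal mean is $1$.

Among adherers, $U_j$ and $U_k$ are independent with means $3/4$ and $1/4$. The unadjusted estimate is therefore $1$. Now let $S_t=U_j$ for $t\geq j$, and let $S_t$ be empty for $t<j$. Then $Q^S_t=U_j+1/4$ for $j\leq t\leq T$. As $U_j$ has mean $1/2$ given $R_{j-1}$, this scheme gives $3/4$. \qed

\section{Proofs of results from Section 6}
\subsection{Proof of Proposition \ref{prop:ipw}}
(i) Without deaths, $\mu_a(\emptyset)=E(Y\mid R_T)$. Since $W$ is a function of $H_T$,
\[
\mu^{\mathrm w}_a(S)-\mu_a(\emptyset)=\frac{\cov(W,m\mid R_T)}{E(W\mid R_T)}.
\]
By Lemma~\ref{lem:mtp}(i), $W$ is non-increasing for $a=1$ and non-decreasing for $a=0$. As $R_T=B_T$, Lemma~\ref{lem:mtp}(ii) gives the stated signs.

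(ii) Let $X_1=U$ take the values $0,1,2$ with probabilities $p_0=\eta$, $p_1=1-\eta-\eta^2$ and $p_2=\eta^2$. Let $X_2=C=\ind\{U\geq1\}$, so that the second measurement has a ceiling. Let $Y=\ind\{U\geq1\}$ whatever the treatments. Given $U=u$, the two treatments are independent, and each equals one with probability $\rho_u$, where $\rho_0=\rho_1=\eta^2$ and $\rho_2=1/2$. The assumptions hold, the third by Proposition~\ref{prop:tree}. Take $S=(U,C)$.

We have $Q^S_2=Q^S_1=\ind\{U\geq1\}$, so $\mu_1(S)=E\{Y(1)\}=1-\eta$. Theorem~\ref{thm:main} gives $\mu_1(\emptyset)\geq1-\eta$.

The first factor of $W$ is $1/\rho_U$. The second is $1/\rho_0$ when $C=0$, and it is $(p_1\rho_1+p_2\rho_2)/(p_1\rho_1^2+p_2\rho_2^2)$ when $C=1$. It follows that $E\{\ind_{R_2}W(1-Y)\}=\eta$ and
\[
M:=E(\ind_{R_2}WY)=\frac{(p_1\rho_1+p_2\rho_2)^2}{p_1\rho_1^2+p_2\rho_2^2}\leq\frac{(3\eta^2/2)^2}{\eta^2/4}=9\eta^2.
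\]
Therefore $\mu^{\mathrm w}_1(S)=M/(M+\eta)\leq9\eta$. \qed

\end{document}
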